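# Online Network Design in Planar and Minor-Free Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the *online* versions of Directed Steiner Tree (DST) and Directed Steiner Forest (DSF). A digraph with edge costs is known in advance. Terminal pairs arrive one by one, and each must be connected immediately by irrevocable purchases. In general digraphs, the best known competitive ratio for DSF is polynomial in the number of pairs, and a polylogarithmic ratio is impossible even with unlimited computation. We give deterministic polynomial-time algorithms with polylogarithmic competitive ratios in planar digraphs and, more generally, in digraphs that exclude a fixed minor. For a planar digraph with $n$ vertices and $k$ requests, the ratios are $O(\log^2 n\log^2 k)$ for DST and $O(\log^6 n\log^4 k)$ for DSF. The ratio remains polylogarithmic when paths must obey a length bound, which we exceed by a factor of at most $1+\varepsilon$. The algorithms are combinatorial. They adapt the decomposition that Chekuri and Jain developed for offline length-constrained network design.

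## 1 Introduction

In *Directed Steiner Forest* (DSF), we are given a digraph $G=(V,E)$ with non-negative edge costs and pairs $(s_1,t_1),\dots,(s_k,t_k)$. The task is to buy a cheapest subgraph in which every $s_i$ reaches $t_i$. *Directed Steiner Tree* (DST) is the case in which all $s_i$ equal one root $s$. In the *online* versions, $G$ and the costs are known from the start, but the pairs are revealed one at a time. Each pair must be connected before the next appears, and no purchase can be undone.

In undirected graphs, the optimal competitive ratio for both problems is $\Theta(\log k)$ [IW91, BC97]. Digraphs are much harder. For online DSF with arbitrary costs, Chakrabarty, Ene, Krishnaswamy and Panigrahi [CEKP18] gave a randomized $O(k^{1/2+\varepsilon}\operatorname{polylog} n)$-competitive algorithm. Their approach uses height reduction, which needs quasi-polynomial time to reach a polylogarithmic ratio even for DST. Hoppenworth, Long, Mahabadi and Tarnawski [HLMT26] recently showed that online DSF has no polylogarithmic competitive ratio, regardless of running time.

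Offline, planarity is known to help. Planar DST has an $O(\log k)$-approximation [FM23], and planar DSF has an $O(\log^6 k)$-approximation [CJ25]. Chekuri and Jain [CJ26] extended both results to length-constrained paths. These algorithms need all terminals in advance: they balance separators against the terminal set, guess the optimum of each subproblem, or select partial solutions by density. To our knowledge, no online guarantee better than the general ones has been published for planar digraphs.

This raises the question of whether the online barrier of [HLMT26] also disappears in planar digraphs. We show that it disappears in every proper minor-closed class, and that randomization is unnecessary.

### 1.1 Our Results

A digraph is planar, or $K_r$-minor-free, if its underlying undirected graph is. We assume $r\ge4$ and $n,k\ge2$.

**Definition 1.1.** An online algorithm is *$\alpha$-competitive* if, on every feasible request sequence, its cost is at most $\alpha\cdot\mathrm{OPT}$. Here $\mathrm{OPT}$ is the offline optimum for that sequence.

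Our algorithms are deterministic, take polynomial time per request, and do not need to know $k$. We begin with the rooted problem.

**Theorem 1.2.** *Online DST has an $O(\log^2 n\log^2 k)$-competitive algorithm in planar digraphs, and an $O(r^4\log^8 n\log^2 k)$-competitive algorithm in $K_r$-minor-free digraphs.*

Our main result is for arbitrary pairs.

**Theorem 1.3.** *Online DSF has an $O(\log^6 n\log^4 k)$-competitive algorithm in planar digraphs, and an $O(r^8\log^{18} n\log^4 k)$-competitive algorithm in $K_r$-minor-free digraphs.*

Together with [HLMT26], this determines which minor-closed classes admit a polylogarithmic competitive ratio for DSF. All of them do, except the class of all graphs.

In *length-constrained* DSF, edges also have lengths, and each pair needs a path of length at most $h$. An algorithm has *length slack* $\beta$ if its paths have length at most $\beta h$. Its cost is still compared with the optimum for the bound $h$.

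**Theorem 1.4.** *For every $\varepsilon\in(0,1]$, online length-constrained DSF has an algorithm with length slack $1+\varepsilon$ whose competitive ratio is $O(\varepsilon^{-7}\log^{18}n)$ in planar digraphs and $O(r^8\varepsilon^{-7}\log^{30}n)$ in $K_r$-minor-free digraphs. The running time is also polynomial in $1/\varepsilon$.*

We do not determine the best exponents. The following version of the interval hitting game [ES14] shows that some dependence on $n$ is necessary, unlike in undirected graphs.

**Remark 1.5.** Take a complete binary tree of depth $m$ with all edges directed upward. Add a source $s$ with a unit-cost edge to each leaf, and let the tree edges be free. This digraph is planar. Request the $m$ internal vertices of a uniformly random downward path, in order, so that $\mathrm{OPT}=1$. After each request, the algorithm owns an edge to a leaf below the requested vertex. The path turns away from that leaf at the next step with probability $1/2$. Hence even randomized algorithms have ratio at least $m/2$, where $k=m$ and $n=2^{m+1}$.

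#### 1.1.1 Extensions

**Vertex costs.** We prove all three theorems for vertex costs, which include edge costs as a special case.

**Individual length bounds.** Suppose each pair has its own bound $h_i\in[h_{\min},h_{\max}]$. Round the bounds up to powers of $1+\varepsilon$, and run Theorem 1.4 separately for each value. Each of these instances has optimum at most $\mathrm{OPT}$. The slack becomes $(1+\varepsilon)^2$, and the ratio grows by a factor $O(1+\varepsilon^{-1}\log(h_{\max}/h_{\min}))$.

### 1.2 Technical Overview

**The decomposition of Chekuri and Jain.** The main structural result of [CJ26] has three steps. A length-constrained version of Thorup's layering [Tho04] confines each short path to three consecutive layers. Recursive separators then reduce to the case in which all demand paths meet one short path. Finally, halving that path repeatedly groups the demands around junction vertices.

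They apply these steps to an optimal solution, within the analysis. We apply them to the input graph before any request arrives, once for each cost scale $\gamma$, with cost playing the role of length. The first two steps give a collection of cheap paths, which we call *trunks*, each with a *region*. Every path of cost at most $\gamma$ lies in some region and meets its trunk, and every vertex is in few regions. This is the only property of $G$ that the algorithms use.

**Paying for trunks.** Each request pays for a cheapest connection and credits the same amount to the trunks whose regions contain it. When a trunk has collected $\gamma$, we connect the root to its first affordable vertex and buy the rest of the trunk. Since the trunk is a directed path, this single purchase connects *all* its affordable vertices. Successive purchases can therefore be charged to disjoint paths in an optimal tree. The resulting bound holds for every subset of the requests, whatever the other requests do.

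**Finding junctions online.** For DSF, we do not know where the optimal path of a pair crosses a trunk. We find a position before which the source side is expensive and after which the sink side is expensive. We then credit the rooted problems at the $O(\log n)$ pivots of a binary search for this position. One pivot is useful to the optimum. The bound for subsets allows us to disregard the others.

**Excluded minors.** The planar construction depends on separators made of three root paths of an arbitrary spanning tree, and a single apex vertex can destroy these. We instead adapt the separator algorithm of Plotkin, Rao and Smith [PRS94], treating a short directed path as one step. The two sides of a separator now overlap slightly, and a potential function keeps the total overlap small.

### 1.3 Related Work

**Online network design.** Charging online payments to disjoint pieces at each scale is standard in undirected graphs [IW91, AAB04, BC97]. Our accounts follow the familiar rent-or-buy rule. For undirected graphs with vertex costs, Hajiaghayi, Liaghat and Panigrahi [HLP13] obtained an $O(\log k)$ ratio for Steiner Forest under an excluded minor. Grigorescu, Lin and Quanrud [GLQ21] gave polynomial ratios for online directed spanners and Steiner forests.

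**Planar digraphs.** Chekuri et al. [CJKZZ24] turned the recursion of [FM23] into a tree embedding for rooted problems. One could try to combine it with the junction trees of [CJ25] inside the framework of [CEKP18]. We have not seen this carried out. That route might give a smaller exponent for planar DSF, but it uses randomized rounding and planar separators. Covers of planar digraphs by separator paths are implicit in [Tho04], and a version for distances is stated in [BCC+26].

**Length constraints.** The offline algorithms of [CJ26] have slack $O(\log k)$. Hershkowitz, Huang, Jain and Korimilli [HHJK26] reduced it to $1+\varepsilon$ for planar DST and $6+\varepsilon$ for planar DSF. Section 6 follows [CJ26] in using the mixture metric and in comparing two length budgets on one path. Cutting separators into short pieces to reduce slack is an idea we take from [HH25].

## 2 Preliminaries

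### 2.1 Notation

Logarithms have base 2, and $N=\lfloor\log n\rfloor+1$. Paths are directed unless stated otherwise, and a single vertex counts as a path.

We use vertex costs $c:V\to\mathbb Z_{\ge0}$. A solution is a set $F\subseteq V$ such that $G[F]$ connects the requested pairs. Edge costs are modeled by subdividing each edge. This preserves planarity and $K_r$-minor-freeness, and changes $\log n$ by a constant factor.

We write $H$ for the set of vertices bought so far. Initially, $H$ consists of the vertices of cost zero. The *residual cost* of a path $P$ is $c(V(P)\setminus H)$, and $\delta(u,v)$ is the least residual cost of a $u$–$v$ path. A *round* is the processing of one request.

In round $i$, our algorithms compute a *payment* $D_i$. Rounds with $D_i=0$ need no action and are ignored. We write $X=\sum_iD_i$ and $\sigma_i=2+\log(X/D_i)$. At most $\sigma_i$ powers of two lie in $[D_i/2,X]$.

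**Claim 2.1.** *For $e\in\{1,2\}$, we have $\sum_iD_i\sigma_i^e=O(X\log^e k)$.*

*Proof.* If $D_i\ge X/k^2$, then $\sigma_i=O(\log k)$. Otherwise $D_i\sigma_i^e=O(\sqrt{D_iX})=O(X/k)$. ∎

### 2.2 Binary Search on a Path

Let $Q=q_1,\dots,q_m$ be a path. Split the index interval $[1,m]$ at its middle index, called its *pivot*. Recurse on the indices strictly to the left and strictly to the right. Each index $\mu$ is the pivot of exactly one interval $I_\mu$, and each index lies in at most $N$ intervals.

For $p\in\{0,\dots,m\}$, the *search for $p$* starts at $[1,m]$. It visits the current pivot $\mu$, and continues to the right if $\mu\le p$ and to the left otherwise. It ends at an empty interval, after at most $N$ visits.

**Claim 2.2.** *Let $1\le j\le p$. The search visits a pivot that is at least $j$. The least such pivot $\mu$ satisfies $\mu\le p$ and $j\in I_\mu$. Symmetrically, for $j>p$, the greatest visited pivot $\mu\le j$ exists and satisfies $\mu>p$ and $j\in I_\mu$.*

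*Proof.* Let $j\le p$, and let $I_\mu$ be the last visited interval containing $j$. If $\mu>p$ or $\mu<j$, the next interval would also contain $j$. Thus $j\le\mu\le p$. Earlier pivots lie outside $I_\mu$, and later pivots exceed $\mu$. The other case is symmetric. ∎

### 2.3 Planar Separator

**Lemma 2.3** ([LT79, Tho04]). *Given a connected undirected planar graph with non-negative vertex weights and a rooted spanning tree, one can find in polynomial time three tree paths starting at the root such that, after their vertices are deleted, each component has at most half the total weight.*

## 3 Path Covers

Let $w$ assign non-negative weights to the vertices and edges of $G$. A path is *short* if its total weight is at most 1. Subpaths of short paths are short.

**Definition 3.1.** A *path cover* of $(G,w)$ is a list of short paths $Q$, called *trunks*, each with a *region* $U(Q)\subseteq V$, satisfying the following. For every short path $P$, some trunk $Q$ shares a vertex with $P$ and has $V(P)\subseteq U(Q)$. We then say that $Q$ *covers* $P$. The *overlap* is the largest number of regions containing one vertex.

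A path may occur several times in the list. Each occurrence counts as a separate trunk with its own region.

**Lemma 3.2.** *A path cover of overlap $d$ can be computed in polynomial time, where $d=O(\log n)$ if $G$ is planar and $d=O(r^2\log^4n)$ if $G$ is $K_r$-minor-free.*

### 3.1 Planar Digraphs

This case is the layering and separator argument of [CJ26], applied to $G$ itself.

*Proof of Lemma 3.2 for planar digraphs.* Delete all vertices and edges that lie on no short path, and treat each weak component separately. Let $V_0$ consist of one vertex. For odd $j$, let $V_j$ contain the new vertices that can be reached by a short path from an earlier layer. For even $j>0$, let $V_j$ contain the new vertices that reach an earlier layer by a short path. Every remaining edge forms a short path, so the layers exhaust the component.

Suppose $V_j$ is the first layer met by a short path $P$, say at $u$. One of the steps $j+1,j+2$ captures all of $P$ after $u$, and the other captures all of $P$ before $u$. Thus $P$ lies in the *window* $V_j\cup V_{j+1}\cup V_{j+2}$.

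Attach each layer to the earlier layers by a shortest-path forest in the appropriate direction. This gives an undirected spanning tree rooted at $V_0$. Each root path meets each layer in at most one short path.

For each window, start with $U$ equal to that window. Apply Lemma 2.3 to the whole component, with weight one on $U$ and zero elsewhere. The three root paths meet the window in at most nine short paths. Make these trunks, with region $U$. Then recurse on the nonempty sets $U\cap C$, where $C$ ranges over the components left after deleting the root paths.

A short path inside $U$ either meets a new trunk or lies in one of the smaller sets. The sets halve in size, so the path is eventually covered. A vertex is in at most three windows, and in at most $N$ sets for each window. Hence the overlap is at most $27N$. ∎

### 3.2 Minor-Free Digraphs

The following separator maintains a clique minor, as in [AST90, PRS94].

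**Lemma 3.3.** *Let $G$ be $K_r$-minor-free, and let $U$ be a nonempty set of vertices, each of weight at most 1. Let $\pi$ be a probability distribution on $U$ with $\pi(u)\ge1/(2|U|)$ for all $u$, and let $0<\xi\le1/24$. In polynomial time one can find $O(r^2\xi^{-1}\log n)$ short paths and sets $A,B\subseteq U$ such that:*

1. *$|A|,|B|\le\frac34|U|$ and $\pi(A\cap B)\le\xi$;*
2. *every short path inside $U$ that avoids the chosen paths lies inside $A$ or inside $B$.*

*Proof.* We maintain a partition of $U$ into sets $C,Y,M_1,\dots,M_b$, together with a set $S\subseteq U$. In the underlying undirected graph, the $M_i$ are connected and pairwise adjacent, so $b<r$. Initially $Y=U$, $C=S=\emptyset$ and $b=0$. We keep the following invariant.

> (∗) If a short path has one end in $C$ and all its other vertices in $Y$, then those other vertices belong to $S$.

Call two vertices of $Y$ *linked* if a short path inside $Y$ leads from one to the other. For $Z\subseteq Y$, let $\partial Z$ be the set of vertices of $Y\setminus Z$ linked to a vertex of $Z$. Call $Z$ *removable* if $0<|Z|\le|Y|/2$ and $\pi(\partial Z)\le\xi\pi(Z)$.

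While $|Y|>\frac23|U|$, pick $y\in Y$, and let $Y_j$ be the set of vertices within $j$ links of $y$. Perform the first applicable step.

* **Discard.** If some $M_i$ has no neighbor in $Y$, move it into $C$.
* **Remove.** If some $Z$ of the form $Y_j$ or $Y\setminus Y_j$ is removable, add $\partial Z$ to $S$ and move $Z$ into $C$.
* **Extend.** Choose a neighbor in $Y$ of each $M_i$, and join $y$ to each chosen neighbor by as few links as possible. Move $y$ and the vertices of the corresponding short paths from $Y$ into a new set $M_{b+1}$.

Discarding preserves (∗) because no edge joins the discarded set to $Y$. Removing preserves it by the definition of $\partial Z$. Extending only shrinks $Y$. Every step shrinks $Y$ or discards a set created earlier, so there are at most $2|U|$ steps.

Consider an extension step. If $|Y_j|\le|Y|/2$, then $\pi(Y_{j+1})>(1+\xi)\pi(Y_j)$, because $Y_j$ is not removable. If $|Y_j|>|Y|/2$ and $Y_{j+1}\ne Y$, then $\partial(Y\setminus Y_{j+1})\subseteq Y_{j+1}\setminus Y_j$. Since $Y\setminus Y_{j+1}$ is not removable,
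$$\pi(Y\setminus Y_j)>(1+\xi)\,\pi(Y\setminus Y_{j+1}).$$
Nonempty sets have measure at least $1/(2n)$, so $Y_j=Y$ for some $j=O(\xi^{-1}\log n)$. Each $M_i$ is therefore a union of $O(r\xi^{-1}\log n)$ short paths.

At termination, output the paths forming the surviving $M_i$, and set $A=C\cup(S\cap Y)$ and $B=Y$.

The removed sets are disjoint, so $\pi(A\cap B)\le\pi(S)\le\xi$. This also gives $|S|\le2\xi|U|\le|U|/12$. The last step either removed at most half of $Y$ or left $C$ unchanged. Hence $|C|\le\frac23|U|$, and property 1 follows.

Now let $P$ be a short path in $C\cup Y$. If $P$ avoids $C$, it lies in $B$. Otherwise, follow $P$ from any of its $Y$-vertices to a nearest $C$-vertex, in either direction. By (∗), that $Y$-vertex is in $S$. Thus $P$ lies in $A$. ∎

*Proof of Lemma 3.2 for minor-free digraphs.* Put $\tau=\lfloor\log_{4/3}n\rfloor+1$, $\kappa=\tau+N+1$ and $\xi=1/(24\kappa)$.

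Level 0 has one set, consisting of all vertices of weight at most 1. We process the levels in order, one set at a time. For a set $U$, apply Lemma 3.3 and make its paths trunks with region $U$. Put $A$ and $B$, if nonempty, on the next level. Level $\tau$ has no sets, so every short path is covered.

It remains to choose $\pi$. Let $m(u)$ count the splits so far in which $u\in A\cap B$. Then $u$ belongs to at most $1+m(u)$ sets of any level. Put $\phi(u)=2^{m(u)}$, and split $U$ using
$$\pi(u)=\frac{\phi(u)}{2\phi(U)}+\frac1{2|U|}.$$
This split increases $\phi(V)$ by $\phi(A\cap B)\le2\xi\phi(U)$.

We claim that $\phi(V)\le2^{t+1}n$ throughout level $t$. By induction, the level begins with $\phi(V)\le2^tn$. Suppose the claim holds just before some split. Then $m(u)\le\kappa-1$ for all $u$, so each vertex is in at most $\kappa$ sets of this level. The increase during the level, including the present split, is at most $2\xi\kappa\cdot2^{t+1}n\le2^tn$. This proves the claim.

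Each vertex thus belongs to at most $\kappa\tau$ sets. Each set contributes $O(r^2\kappa\log n)$ trunks, so the overlap is $O(r^2\log^4n)$. ∎

## 4 Online Directed Steiner Tree

For each *scale* $\gamma=1,2,4,\dots$, up to the first power of two that is at least $c(V)$, compute a path cover with vertex weights $c/\gamma$ and edge weights zero. A trunk $Q$ of this cover has scale $\gamma(Q)=\gamma$ and cost at most $\gamma$. Let $d$ bound the overlap at each scale.

We first describe a subroutine that is shared by the DST and DSF algorithms.

### 4.1 Deposits

For each vertex $v$ and trunk $Q$, keep an account $(v,+,Q)$, initially empty.

> **Deposit$(v,+,t,a)$**, where $v\in H$ and $a>0$. Add $a$ to every account $(v,+,Q)$ with $t\in U(Q)$ and $\gamma(Q)\ge a$.
>
> **Settle**, at the end of each round. For every account $(v,+,Q)$ with balance at least $\gamma(Q)$:
>
> 1. Reset the balance to zero.
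> 2. Find the first vertex $z$ on $Q$ with $\delta(v,z)\le2\gamma(Q)$.
> 3. If $z$ exists, buy a $v$–$z$ path of least residual cost and the part of $Q$ from $z$ onward.

Settling an account costs at most $3\gamma(Q)$, which is at most three times its balance. A deposit is *justified* if $a\le\delta(v,t)$ at the start of its round. Accounts and deposits with sign $-$ are defined in the same way in the reversed digraph. They build paths into $v$.

Our algorithms make at most one deposit per round for each root and sign. Settlements divide the life of an account into *periods*, the last of which may be unfinished. Less than $2\gamma(Q)$ is credited in each period.

The next lemma allows arbitrary other deposits and purchases to take place.

**Lemma 4.1.** *Let $v\in F\subseteq V$. Consider any collection of at most $k$ justified deposits $(v,+,t,a)$ in which each $t$ is reachable from $v$ in $G[F]$. Their amounts sum to $O(d\log k)\,c(F)$. The symmetric statement holds for sign $-$.*

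*Proof.* Deposits with $a<c(F)/k$ total at most $c(F)$, so we disregard them. Fix an out-tree $T$ rooted at $v$ that spans the vertices reachable from $v$ in $G[F]$. Call a vertex *reached* once $v$ reaches it in $G[H]$.

For a deposit $(v,+,t,a)$, let $P$ be the part of the tree path to $t$ strictly after its last reached vertex, at the start of the round. Then $c(P)\ge\delta(v,t)\ge a$. Choose the scale $\gamma$ with $\gamma/2<c(P)\le\gamma$, and assign the deposit to a trunk $Q$ of this scale that covers $P$. Since $t\in U(Q)$ and $\gamma\ge a$, the deposit was credited to $(v,+,Q)$.

Fix $Q$. From each period containing a deposit assigned to $Q$, select one such deposit. We claim that the paths of the selected deposits are vertex-disjoint.

Suppose an earlier path $P$ meets a later path $P'$. Let $x$ be the reached vertex just before $P$ in $T$. Then $x$ is an ancestor of the common vertex and remains reached, so all of $P'$ lies below $x$. Apart from $x$, the tree path from $x$ to the end of $P'$ is contained in $P\cup P'$.

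Take $z'\in P'\cap Q$. When the earlier period was settled,
$$\delta(v,z')\le c(P)+c(P')\le2\gamma.$$
The vertex $z$ chosen then was no later than $z'$ on $Q$, so $z'$ became reached. This contradicts the definition of $P'$.

The selected paths lie in $F\cap U(Q)$, and each costs more than $\gamma/2$. Each period holds less than $2\gamma$. Hence the deposits assigned to $Q$ total at most $4c(F\cap U(Q))$, and those assigned to one scale total at most $4d\,c(F)$. Only the $O(\log k)$ scales in $[c(F)/k,\,2c(F))$ occur. ∎

### 4.2 The Algorithm

> **Algorithm 1.** Buy $s$ before serving the first request. When $t_i$ arrives, set $D_i=\delta(s,t_i)$ and call Deposit$(s,+,t_i,D_i)$. Buy an $s$–$t_i$ path of residual cost $D_i$, and call Settle.

*Proof of Theorem 1.2.* Each terminal is connected in its own round, and every deposit is justified. Lemma 4.1, applied to an optimal solution, gives $X=O(d\log k)\,\mathrm{OPT}$.

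An account of scale greater than $X$ is never settled. Round $i$ therefore credits at most $d\sigma_i$ accounts that are ever settled. By Claim 2.1, the total cost is at most
$$c(s)+X+3d\sum_iD_i\sigma_i=O(d^2\log^2k)\,\mathrm{OPT}.$$
Lemma 3.2 gives the stated ratios. There are polynomially many accounts, and all operations are shortest-path computations. ∎

## 5 Online Directed Steiner Forest

We keep the covers and accounts of Section 4. In addition, each trunk has an *opening account* and starts out *closed*. An *open* trunk has been bought in full.

> **Algorithm 2.** When $(s_i,t_i)$ arrives, set $D_i=\delta(s_i,t_i)$.
>
> 1. For each trunk $Q=q_1,\dots,q_m$ with $s_i\in U(Q)$ and $\gamma(Q)\ge D_i$:
>    * If $Q$ is closed, add $D_i$ to its opening account.
>    * If $Q$ is open, let $p\in\{0,\dots,m\}$ be largest such that $\delta(s_i,q_j)\ge D_i/2$ for all $j\le p$. For each pivot $\mu$ visited by the search for $p$, call Deposit$(q_\mu,-,s_i,D_i/2)$ if $\mu\le p$, and Deposit$(q_\mu,+,t_i,D_i/2)$ otherwise. Identical calls within a round are made only once.
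> 2. Buy an $s_i$–$t_i$ path of residual cost $D_i$.
> 3. Buy and open each closed trunk $Q$ whose opening account has reached $\gamma(Q)$. Call Settle.

The algorithm runs in polynomial time and connects each pair in its own round. We first bound its cost in terms of $X$, and then bound $X$ in terms of $\mathrm{OPT}$.

### 5.1 Cost of the Purchases

**Lemma 5.1.** *Algorithm 2 spends $O(d^2\log n\log^2k)\,X$.*

*Proof.* Step 2 costs $X$ in total. A trunk of scale greater than $X$ is never opened, and its accounts are never settled. Opening trunks thus costs at most $d\sum_iD_i\sigma_i$.

Round $i$ uses at most $d\sigma_i$ open trunks, so it makes at most $d\sigma_iN$ deposits. Each credits at most $d\sigma_i$ accounts that are ever settled. Settlements therefore cost $O(d^2N)\sum_iD_i\sigma_i^2$. Claim 2.1 completes the proof. ∎

### 5.2 One Path Case

**Lemma 5.2.** *Let $Q$ be a trunk of scale $\gamma$, and let $F\subseteq U(Q)$. Consider any set of requests, each having a path in $G[F]$ that meets $Q$ and has cost in $(\gamma/2,\gamma]$. Their payments sum to $O(d\log n\log k)\,c(F)$.*

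We use the following property of the threshold $p$.

**Claim 5.3.** *Every deposit made by Algorithm 2 is justified.*

*Proof.* For $\mu\le p$, this is the definition of $p$. For $\mu>p$, we have $\delta(s_i,q_{p+1})<D_i/2$. Since $Q$ has been bought, $D_i\le\delta(s_i,q_{p+1})+\delta(q_\mu,t_i)$. Hence $\delta(q_\mu,t_i)>D_i/2$. ∎

*Proof of Lemma 5.2.* We may assume that there is at least one request, so $c(Q)\le\gamma<2c(F)$. Each request has $s_i\in U(Q)$ and $D_i\le\gamma$, so step 1 considers $Q$. The requests that arrive while $Q$ is closed pay less than $2\gamma<4c(F)$ in total.

Consider a later request whose path meets $Q$ at $q_x$, and let $p$ be its threshold on $Q$. We bound the payments of the requests with $x\le p$. Those with $x>p$ are handled symmetrically, using deposits of sign $+$.

For $u\in F$, let $\alpha(u)$ be the least $j$ such that $u$ reaches $q_j$ in $G[F]$, if there is one. The sets $W_j=\{u:\alpha(u)=j\}$ are disjoint. A path in $G[F]$ from $u\in W_j$ to $q_j$ stays inside $W_j$: each of its vertices reaches $q_j$, and none reaches an earlier vertex of $Q$.

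For each pivot $\mu$, define
$$F_\mu=\bigcup_{j\in I_\mu}\bigl(W_j\cup\{q_j\}\bigr).$$
Each index is in at most $N$ intervals, so
$$\sum_\mu c(F_\mu)\le N\bigl(c(F)+c(Q)\bigr)\le3N\,c(F).$$

For our request, $j=\alpha(s_i)\le x\le p$. By Claim 2.2, the search visited a pivot $\mu$ with $j\le\mu\le p$ and $j\in I_\mu$. Assign the request to $\mu$. The request made a justified deposit $(q_\mu,-,s_i,D_i/2)$. Moreover, $s_i$ reaches $q_\mu$ in $G[F_\mu]$, first through $W_j$ and then along $Q$.

By Lemma 4.1, the requests assigned to $\mu$ pay $O(d\log k)\,c(F_\mu)$. Summing over $\mu$ proves the lemma. ∎

### 5.3 Reduction to the One Path Case

*Proof of Theorem 1.3.* Let $F^*$ be an optimal solution. Requests with $D_i<\mathrm{OPT}/k$ pay at most $\mathrm{OPT}$ in total.

For each other request, fix an $s_i$–$t_i$ path $P_i$ in $G[F^*]$. Then $\mathrm{OPT}/k\le D_i\le c(P_i)\le\mathrm{OPT}$. Choose the scale $\gamma$ with $\gamma/2<c(P_i)\le\gamma$, and assign the request to a trunk of that scale covering $P_i$.

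Only $O(\log k)$ scales occur, so the sets $F^*\cap U(Q)$ of the trunks used have total cost $O(d\log k)\,\mathrm{OPT}$. Applying Lemma 5.2 to each of them gives
$$X=O(d^2\log n\log^2k)\,\mathrm{OPT}.$$
By Lemma 5.1, the competitive ratio is $O(d^4\log^2n\log^4k)$. Lemma 3.2 gives the stated bounds. ∎

## 6 Online Length-Constrained Directed Steiner Forest

In this section each edge has a length $\ell(e)\ge0$, and $h>0$. Round all lengths down to multiples of $\varepsilon h/n$. Feasible solutions stay feasible, and any path loses at most $\varepsilon h$ in length. It therefore suffices to obtain slack $1+\varepsilon$ for the rounded lengths and then halve $\varepsilon$.

Let $\delta_L(u,v)$ be the least residual cost of a $u$–$v$ path of length at most $L$. For $L\le2h$, dynamic programming over the rounded lengths computes it in polynomial time. Put
$$\eta=\frac{\varepsilon h}{10N+3}.$$
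The *grid* consists of the $O(N/\varepsilon)$ multiples of $\eta$ in $[0,2h]$.

### 6.1 Covers for the Mixture Metric

For each scale $\gamma$, apply Lemma 3.2 with vertex weights $c/(2\gamma)$ and edge weights $\ell/(4h)$. Every path of cost at most $\gamma$ and length at most $2h$ is covered. Every trunk has cost at most $2\gamma$ and length at most $4h$.

Greedily partition the vertices of each trunk into $O(N/\varepsilon)$ subpaths of length at most $\eta$. These become the trunks, and they inherit the scale and region. The same paths are covered, and the overlap is now $d'=O(dN/\varepsilon)$.

### 6.2 Deposits with Lengths

Deposits are credited as before. To settle $(v,+,Q)$, reset the balance and buy $Q$. Then, for each grid value $L$, find the first vertex $z$ on $Q$ with $\delta_L(v,z)\le3\gamma(Q)$. If $z$ exists, buy a corresponding path. A settlement costs $O(N/\varepsilon)$ times the balance. Sign $-$ is symmetric.

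**Lemma 6.1.** *Let $v\in F\subseteq V$, and consider at most $n^2$ deposits $(v,+,t,a)$. Suppose that for each of them there is a number $L\le2h-4N\eta$ such that*

* *$G[F]$ contains a $v$–$t$ path of length at most $L$, and*
* *$a\le\delta_{L+4N\eta}(v,t)$ at the start of its round.*

*Then their amounts sum to $O(d'N^2)\,c(F)$. The symmetric statement holds for sign $-$.*

*Proof.* Disregard the deposits with $a\le c(F)/n^2$, which total at most $c(F)$. Let $T$ be a shortest-length out-tree from $v$ in $G[F]$, and let $\lambda(u)$ be the length of the tree path to $u$. Call $u$ *$j$-reached* once $G[H]$ contains a $v$–$u$ path of length at most $\lambda(u)+2j\eta$.

For a deposit and $0\le j\le2N$, let $P_j$ be the part of the tree path to $t$ strictly after its last $j$-reached vertex, at the start of the round. Then $P_0\supseteq P_1\supseteq\dots\supseteq P_{2N}$, and the hypothesis gives $c(P_{2N})\ge a$. Since
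$$c(P_0)\le c(F)<n^2a<2^{2N}c(P_{2N}),$$
some $j<2N$ satisfies $c(P_j)\le2c(P_{j+1})$.

Choose the scale $\gamma$ with $\gamma/2<c(P_{j+1})\le\gamma$, and a trunk $Q$ of this scale covering $P_{j+1}$. Assign the deposit to $(Q,j)$. It was credited to $(v,+,Q)$.

Fix $(Q,j)$, and select one assigned deposit from each period that has one. We claim that their paths $P_{j+1}$ are disjoint. Suppose an earlier path $P_{j+1}$ meets a later path $P'_{j+1}$. Let $x$ be the $j$-reached vertex just before $P_j$. As in Lemma 4.1, $P'_{j+1}$ lies below $x$. The tree path after $x$ to the end of $P'_{j+1}$ is contained in $P_j\cup P'_{j+1}$, which costs at most $3\gamma$.

Take $z'\in P'_{j+1}\cap Q$, and round $\lambda(z')+2j\eta$ up to a multiple $L'$ of $\eta$. Then $L'\le L+4N\eta\le2h$, where $L$ belongs to the later deposit, so $L'$ is on the grid. At the end of the earlier period, $\delta_{L'}(v,z')\le3\gamma$. That settlement therefore connected $v$ to $z'$ by a path of length at most
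$$L'+\eta\le\lambda(z')+2(j+1)\eta.$$
So $z'$ became $(j+1)$-reached, a contradiction.

It follows, as before, that the deposits assigned to $(Q,j)$ total at most $4c(F\cap U(Q))$. There are $2N$ values of $j$ and $O(N)$ relevant scales, each with overlap at most $d'$. ∎

### 6.3 One Path Case

We run Algorithm 2 with these trunks and settlements, and with two further changes.

* The payment is $D_i=\delta_{(1+\varepsilon)h}(s_i,t_i)$, and step 2 buys a path attaining it.
* On an open trunk, we perform one search for each grid value $L\le(1+\varepsilon)h-\eta$. Its threshold $p$ is largest such that $\delta_L(s_i,q_j)\ge D_i/2$ for all $j\le p$. Deposits are made at the visited pivots as before.

Write $\bar L=(1+\varepsilon)h-\eta-L$. An open trunk is bought and has length at most $\eta$. The proof of Claim 5.3 thus gives
$$\delta_L(s_i,q_\mu)\ge D_i/2\quad(\mu\le p),\qquad\quad \delta_{\bar L}(q_\mu,t_i)\ge D_i/2\quad(\mu>p).\tag{1}$$

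With lengths, paths to different earliest vertices of $Q$ may intersect, so the sets $W_j$ are no longer available. Chekuri and Jain address this by comparing the budgets $h$ and $2h$. We compare two budgets that differ by only $\eta$.

**Lemma 6.2.** *Let $Q$ be a trunk of scale $\gamma$, and let $F\subseteq U(Q)$. Consider any set of requests, each having a path in $G[F]$ that meets $Q$, has length at most $h$, and has cost in $(\gamma/2,\gamma]$. Their payments sum to $O(d'N^4/\varepsilon)\,c(F)$.*

*Proof.* If there is such a request, then $c(Q)\le2\gamma<4c(F)$. Requests arriving while $Q$ is closed pay less than $2\gamma$ in total. A repeated pair pays nothing, so at most $n^2$ rounds have a positive payment.

Consider a later request whose path meets $Q$ at $q_x$. Round the lengths of its parts before and after $q_x$ up to multiples $L_s$ and $L_t$ of $\eta$. Then $L_s+L_t\le h+2\eta$. For $L=L_s+5N\eta$, the choice of $\eta$ gives $\bar L\ge L_t+5N\eta$. In particular, the algorithm performed a search for this $L$. Let $p$ be its threshold. We treat the requests with $x\le p$. The others are symmetric, using $L_t$ and the second half of (1).

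For $0\le b\le N$, let $\alpha_b$ be the least $j$ such that $G[F]$ contains an $s_i$–$q_j$ path of length at most $L_s+b\eta$. Then $\alpha_N\le\dots\le\alpha_0\le p$. Let $\mu_b$ be the least visited pivot that is at least $\alpha_b$. These $N+1$ pivots form a monotone sequence with at most $N$ distinct values. Hence $\mu_b=\mu_{b+1}$ for some $b<N$. Call this pivot $\mu$. By Claim 2.2,
$$[\alpha_{b+1},\alpha_b]\subseteq I_\mu\qquad\text{and}\qquad\alpha_b\le\mu\le p.$$

Assign the request to $\mu$, together with an $s_i$–$q_{\alpha_b}$ path $R$ in $G[F]$ of length at most $L_s+b\eta$. Let $F_\mu$ consist of the vertices of all paths assigned to $\mu$ and of $\{q_j:j\in I_\mu\}$. Then $s_i$ reaches $q_\mu$ in $G[F_\mu]$ within length $L_s+N\eta$. By (1) and Lemma 6.1, the requests assigned to $\mu$ pay $O(d'N^2)\,c(F_\mu)$.

It remains to bound $\sum_\mu c(F_\mu)$. For $u\in F$ and a grid value $g$, let $j(u,g)$ be the least index of a vertex of $Q$ that $u$ reaches in $G[F]$ within length $g$. Suppose $u$ lies on the path $R$ above. Let $g$ be the length of $R$ from $u$ onward, rounded up to the grid. Then $j(u,g)\le\alpha_b$. Also, $s_i$ reaches $q_{j(u,g)}$ through $u$ within length $L_s+(b+1)\eta$, so $j(u,g)\ge\alpha_{b+1}$. Therefore $j(u,g)\in I_\mu$.

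There are $O(N/\varepsilon)$ grid values, and each index lies in at most $N$ intervals. So $u$ lies on paths assigned to only $O(N^2/\varepsilon)$ different pivots. Consequently,
$$\sum_\mu c(F_\mu)\le O(N^2/\varepsilon)\,c(F)+N\,c(Q)=O(N^2/\varepsilon)\,c(F),$$
which proves the lemma. ∎

*Proof of Theorem 1.4.* Step 2 gives each pair a path of rounded length at most $(1+\varepsilon)h$. We may assume $k\le n^2$. Assign requests to trunks as in Section 5.3, using paths of length at most $h$ in an optimal solution $F^*$. The sets $F^*\cap U(Q)$ of the trunks used have total cost $O(d'N)\,\mathrm{OPT}$. By Lemma 6.2,
$$X=O(d'^2N^5/\varepsilon)\,\mathrm{OPT}.$$

The count in Lemma 5.1 gains a factor $O(N/\varepsilon)$ from the number of searches, and another from the cost of a settlement. The algorithm thus spends $O(d'^2N^5/\varepsilon^2)\,X$. Since $d'=O(dN/\varepsilon)$, the competitive ratio is $O(d^4N^{14}/\varepsilon^7)$. Lemma 3.2 gives the stated bounds. ∎
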